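# Like-charge attraction for two-dimensional Coulomb gases between hard walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two parallel lines that carry uniform charges of the same sign and are neutralized by point counterions moving between them. Poisson–Boltzmann theory predicts a repulsive pressure $\pi/(\beta d^2)$ at large distance $d$. We prove that for every coupling $\beta\ge4$ the pressure is at most $-(\pi/24-o(1))/d^2$, uniformly in the length of the lines. We also find $\beta_0<4$ such that, for every $\beta>\beta_0$, the lines attract at all large distances.

## 1. Introduction

Two like-charged walls and the counterions between them form the simplest model of two macroions in a solvent. In the planar version of the model, the walls are the lines $x=0$ and $x=d$. The counterions $z_1,\dots,z_n$ are unit charges with logarithmic interaction, distributed according to
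$$
\frac{1}{n!\,Z}\,e^{-\beta H(z_1,\dots,z_n)}\,dz_1\cdots dz_n .\tag{1.1}
$$
Here $H$ is the electrostatic energy of the particles and the walls. The coupling $\beta$, denoted by $\Gamma$ in the physics literature, is normalized so that the gas is determinantal at $\beta=2$. The pressure $P$ is the derivative of $\log Z$ with respect to $d$, per unit length of wall. The walls repel if $P>0$ and attract if $P<0$.

In mean-field (Poisson–Boltzmann) theory like charges always repel [N], and in the present geometry $P\sim\pi/(\beta d^2)$ as $d\to\infty$. Simulations of the three-dimensional model show that correlations can reverse the sign at short distances [GJWL]. The sign at large distances is a separate question. The counterions far from the walls are dilute, so one may expect mean-field repulsion to return at every coupling. See [Sh], and [TS], where the question is described as unsettled.

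The planar model was studied by Šamaj and Trizac [ST1, ST2]. At $\beta=2$ it is solvable, and the pressure between like-charged lines is positive, with $P\sim\pi/(12d^2)$. At $\beta=4$ and $\beta=6$, computations with a few particles show negative pressure on an interval of distances [ST1, S]. On this evidence Šamaj [S] predicted that attraction survives in the thermodynamic limit, and that it sets in at a coupling between $2$ and $4$. As far as we know, no proof of attraction in the thermodynamic limit has been published for this model at any finite coupling.

We prove that attraction does survive, that it occurs for all couplings above some $\beta_0<4$, and that in this range repulsion does not return at large distances. For $\beta\ge4$ we obtain
$$
P\le-\Big(\frac{\pi}{24}-o(1)\Big)\frac1{d^2},\qquad d\to\infty.\tag{1.2}
$$
The right-hand side is the thermal Casimir force between two ideal conductors in the plane.

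The main step is an inequality valid at every coupling. Cut the gas along a line parallel to the walls, and slide one part along the other. By Jensen's inequality this cannot lower the mean energy. Since the interaction is harmonic, it follows that the correlation force across the cut is attractive. Letting the counterions at one wall relax after the slide makes this quantitative. We then use the inequality for all positions of the cut, which gives a differential inequality for the density.

Section 2 defines the model and states the results. Section 3 proves a local law for the electric potential. Section 4 estimates the force across a cut, and Section 5 deduces the bounds on the pressure.

### Notation

We write $z=x+iy$, $z'=x'+iy'$ and $z_j=x_j+iy_j$. Subscripts $x,y$ on a function denote partial derivatives, and $\Delta=\partial_x^2+\partial_y^2$. On the cylinder $\mathcal C=\mathbb C/iN\mathbb Z$, $|z|$ is the distance to $0$ and $D(z,r)$ is a disk. Sums over $k$ run over $(2\pi/N)\mathbb Z$, and $u_k$ are the Fourier coefficients of $u(y)=\sum_ku_ke^{iky}$. Constants $C$ may depend on $\beta$ and on the parameters $\sigma,\delta$ below, but not on $N$ or $d$.

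## 2. Coulomb gases between two hard walls

### 2.1. The model

As in [ST1, S], we make the system periodic along the walls. The Coulomb potential on $\mathcal C$ is $-G$, where
$$
G(z)=\log\Big|\frac N\pi\sinh\frac{\pi z}N\Big|,\qquad \Delta G=2\pi\delta_0 .
$$
For $x>0$,
$$
G_x(z)=\sum_{m\in\mathbb Z}\frac{x}{x^2+(y+mN)^2}=\frac\pi N\sum_ke^{-|k|x+iky}.\tag{2.1}
$$
We also have $|\partial^\alpha G(z)|\le C_\alpha|z|^{-|\alpha|}$ for $|\alpha|\ge2$, and
$$
|G_{yy}(z)|\le K(y):=-G_{yy}(iy)=\frac{(\pi/N)^2}{\sin^2(\pi y/N)}.\tag{2.2}
$$

After scaling, the left wall has line density $1$ and the right wall has line density $\sigma\in(0,1]$. We fix a rational $\sigma$ and take integers $N$ with $\sigma N\in\mathbb Z$. The wall charge is $-\omega$, where
$$
\omega=dy|_{x=0}+\sigma\,dy|_{x=d}.
$$
There are $n=(1+\sigma)N$ particles in $S=\{z\in\mathcal C:0\le x\le d\}$. The net charge and the energy are
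$$
\mu=\sum_j\delta_{z_j}-\omega,\qquad H=-\frac12\iint_{z\ne z'}G(z-z')\,d\mu(z)\,d\mu(z').
$$
We write $\mathbf E$ for expectation under (1.1) on $S^n$. This measure is invariant under vertical translations, so the one-point density $\rho(x)$ does not depend on $y$. The pressure, in units of the thermal energy, is
$$
P_N(d)=\frac1N\,\partial_d\log Z .
$$

Throughout, $d$ is large and $N\ge d^2$. All estimates are uniform in $N$, and $o(1)$ refers to $d\to\infty$. In particular, they apply to every limit point of $P_N(d)$ as $N\to\infty$.

### 2.2. The pressure at large distances

Set
$$
\Pi(\beta)=\limsup_{d\to\infty}\ \sup_{N\ge d^2}\ d^2P_N(d).
$$
At every coupling, the mean-field value overestimates the pressure by at least the Casimir term.

**Theorem 2.1.** *For every $\beta>0$,*
$$
\Pi(\beta)\le\frac\pi\beta-\frac\pi{24}\qquad\text{and}\qquad P_N(d)\ge-C\,\frac{(\log d)^2}{d^2}.
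$$

Our main result removes the mean-field term when $\beta\ge4$.

**Theorem 2.2.** *We have*
$$
\Pi(\beta)\le-\frac\pi{24}\quad(\beta\ge4),\qquad\qquad\limsup_{\beta\uparrow4}\Pi(\beta)\le-\frac\pi{24}.
$$
*Hence there is $\beta_0<4$ with the following property. For every $\beta>\beta_0$ there are $\varepsilon,d_0>0$ such that $P_N(d)\le-\varepsilon d^{-2}$ whenever $d\ge d_0$ and $N\ge d^2$.*

*Remark.* The exact solution at $\beta=2$ shows that $\beta_0\ge2$. Our proof does not give the optimal $\beta_0$. We expect (1.2) to be an asymptotic equality for $\beta\ge4$, but we prove the reverse bound only up to the factor $C(\log d)^2$.

### 2.3. The force across a cut

For $0<c<d$, let $\mu_{<c}$ and $\mu_{>c}$ be the restrictions of $\mu$ to $\{x<c\}$ and $\{x>c\}$. Define
$$
f^c(y)=\frac1\pi\int G_x(z'-iy)\,d\mu_{>c}(z').
$$
Up to a constant factor, this is the normal field that the charges beyond the cut exert on the left wall. Its law does not depend on $y$, and by (2.1)
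$$
\mathbf Ef^c=\int_c^d\rho(x)\,dx-\sigma.\tag{2.3}
$$

**Theorem 2.3.** *Fix $\beta>0$ and $\delta\in(0,1/4)$. Uniformly for $\delta d\le c\le(1-\delta)d$,*
$$
P_N(d)\le\rho(c)-\beta\pi\,\mathbf E(f^c)^2+o(d^{-2}),\tag{2.4}
$$
$$
\beta\pi\operatorname{Var}f^c\ge\frac{\pi}{24\,d^2}-o(d^{-2}).\tag{2.5}
$$

### 2.4. Comments and related works

**2.4.1. Casimir forces.** Universal finite-size corrections for conducting Coulomb systems were found by macroscopic arguments and in solvable cases in [FJT, JT]. A diagrammatic derivation in three dimensions is given in [BM]. We assume no screening property of the gas. Our comparison with a displaced and then relaxed state is in the spirit of the Lieb–Thirring proof of van der Waals attraction [LT].

**2.4.2. Local laws.** The local laws of [L, BBNY, AS] concern equilibrium measures with a bounded density. Here the equilibrium measure lies on the walls, so they do not apply. Our starting point is Ameur's identity for weighted Lagrange polynomials [A], used for separation and equidistribution in [A, AR]. We combine it with a barrier argument.

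**2.4.3. Ward identities.** Changes of variables in the partition function are a standard tool for Coulomb gases; see [J, LS]. The proof of (2.5) is a Bogoliubov inequality of the kind used by Mermin [M].

**2.4.4. The coupling $\beta=4$.** A counterion at distance $x$ from a conducting wall is attracted by its image, which gives it the Boltzmann weight $x^{-\beta/2}$ (compare [Sh]). This weight competes with the mean-field profile $x^{-2}$, and the exponents agree at $\beta=4$. In Section 5 the image force appears as the diagonal part of $\mathbf E(f^c)^2$.

## 3. A local law near the walls

### 3.1. The one-point function

Let $U=G*\mu$ and $U_j=U-G(\cdot-z_j)$. Up to a constant, $G*\omega$ equals the $2\pi$-Lipschitz function $Q=\pi|x|+\pi\sigma|x-d|$. Thus $U_j+Q$ is subharmonic. Given the other particles, $z_j$ has density proportional to $e^{\beta U_j}$ on $S$. Hence
$$
\psi(w)=\sum_j\mathbf E\,\frac{e^{\beta U_j(w)}}{\int_Se^{\beta U_j}},\qquad w\in\mathcal C,
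$$
agrees with $\rho$ on $S$. Integrating first in $z_j$, as in [A], we get for every $g\ge0$
$$
\mathbf E\sum_jg(z_j)\,e^{\beta(U_j(w)-U_j(z_j))}=\psi(w)\int_Sg.\tag{3.1}
$$

**Lemma 3.1.** *The density $\rho$ is convex on $[0,d]$, and $\psi\le C$ on $\mathcal C$.*

*Proof.* The function $e^{\beta Q}\psi$ is a positive mixture of the functions $\prod_{j\ge2}e^{\beta G(w-z_j)}$, so its logarithm is subharmonic. It depends only on $x$. Hence $\log\psi+\beta Q$ is convex on $\mathbb R$, with slopes $\pm\beta\pi(n-1)/N$ at $\pm\infty$.

Therefore $\log\psi$ is $4\pi\beta$-Lipschitz, convex on $[0,d]$, increasing on $(-\infty,0)$ and decreasing on $(d,\infty)$. Since $\int_0^d\psi=1+\sigma$, the bound follows. ∎

### 3.2. The potential

**Proposition 3.2.** *There are random variables $M$ and $T\ge1$, with $\mathbf Ee^T\le C$, such that*
$$
\int_{D(w,1)}|U-M|\le C\big(T+\log(2+|w|)\big)\qquad\text{whenever }|\operatorname{Re}w|\le N.
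$$

*Proof.* Let $\lambda\ge1$ be a constant to be chosen, assume $N\ge\pi\lambda$, and put
$$
h(z)=G(|x|+\lambda+iy).
$$
Then $h\ge0$, $h\ge G$ and $e^{h(z)}\ge(1+|z|)/3$. Moreover $|\nabla h|\le(\pi/N)\coth(\pi\lambda/N)\le2/\lambda$. Since $h$ is harmonic away from $x=0$,
$$
\lambda\,\Delta h\le4\,dy|_{x=0}.\tag{3.2}
$$
The addition formula for $\sinh$ gives $G(w-z)\le h(w)+h(z)+\log4$. The constants $C_1,C_2$ below do not depend on $\lambda$.

Define
$$
\Xi=\sum_je^{-3h(z_j)}\int_{\mathcal C}e^{\beta(U_j(w)-U_j(z_j))-3h(w)}\,dw,\qquad T=1+\log_+\Xi.
$$
By (3.1) and Lemma 3.1, $\mathbf E\,\Xi\le C$. Apply the sub-mean value inequality to $e^{\beta(U_j+Q)}$ on $D(w,1)$. Since $Q$ and $h$ are Lipschitz, we obtain for all $j$ and $w$
$$
U_j(w)\le U_j(z_j)+C_1\big(T+h(w)+h(z_j)\big).\tag{3.3}
$$
Set $M=\min_j\{U_j(z_j)+(C_1+1)h(z_j)\}$. Adding $G(w-z_j)$ to (3.3) for the minimizing $j$ gives
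$$
U\le M+C(T+h)\quad\text{on }\mathcal C.\tag{3.4}
$$

For the lower bound, let a bar denote the average over unit disks. The mean of $U_j$ on $D(z_j,2)$ is at least $U_j(z_j)-4\pi$, and (3.3) bounds $U_j$ from above on that disk. These two facts bound from below the mean of $U_j$ on any unit disk inside $D(z_j,2)$. Thus
$$
\overline U(w)\ge U_j(z_j)-C_2\big(T+h(z_j)\big)\qquad\text{if }|w-z_j|\le1.
$$
Choose $\lambda=C_1+C_2+1$. Then $\overline U+\lambda\overline h\ge M-CT$ on the closed unit disks centered at the particles.

By (3.2), the charge of the left wall dominates $\lambda\Delta h$:
$$
\Delta(U+\lambda h)=2\pi\mu+\lambda\Delta h\le2\pi\sum_j\delta_{z_j}.
$$
So $\overline U+\lambda\overline h$ is superharmonic outside those disks. It tends to $+\infty$ at both ends of $\mathcal C$, because $U$ is bounded there by neutrality. The minimum principle gives $\overline U\ge M-C(T+h)$ everywhere.

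Together with (3.4), this yields $\int_{D(w,1)}|U-M|\le C(T+h(w))$. Finally, $h(w)\le\log(2+|w|)+C$ when $|\operatorname{Re}w|\le N$. ∎

By translation invariance, the proposition also holds with any point of the left wall as the origin.

### 3.3. Replacing the particles by the walls

A *window* is an arc $J\subset\mathbb R/N\mathbb Z$ of length at most $4d$. We write $S_J=\{z\in S:y\in J\}$ and
$$
\|\Phi\|_m=\max_{|\alpha|\le m}d^{|\alpha|}\sup|\partial^\alpha\Phi| .
$$

**Lemma 3.3.** *Fix $\delta\in(0,1/4)$. For each window $J$ there is a random variable $\Theta_J$, with $\|\Theta_J\|_{L^p}\le C_p\log d$ for all $p<\infty$, such that the following hold.*

1. *The set $S_J$ contains at most $Cd+\Theta_J$ particles, and at most $\Theta_J$ of them satisfy $\delta d\le x\le(1-\delta)d$.*
2. *For all $c\in[\delta d,(1-\delta)d]$ and all $\Phi\in C^2(S)$ supported in $S_J$,*
$$
|\mu_{<c}(\Phi)|+|\mu_{>c}(\Phi)|\le\Theta_J\|\Phi\|_2 .
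$$

*Proof.* Place the origin on the left wall, in $J$. If $\Phi\in C^2(\mathcal C)$ is supported within distance $d$ of $S_J$, Proposition 3.2 gives
$$
|\mu(\Phi)|=\frac1{2\pi}\Big|\int(U-M)\Delta\Phi\Big|\le C(T+\log d)\|\Phi\|_2 .
$$
Bump functions give (1), also with $\delta/2$ in place of $\delta$. For (2), extend $\Phi$ across the walls and replace the sharp cut by a smooth one. The two cuts differ only on particles counted in (1). ∎

The bound in (2) holds for all $\Phi$ simultaneously, so $\Phi$ may be random.

Fix a partition of unity $(\vartheta_J)$ subordinate to $O(N/d)$ windows of bounded overlap, with $\|\vartheta_J\|_m\le C_m$. Suppose that a kernel satisfies, for a constant $B$,
$$
d^{|\alpha|}|\partial^\alpha\Phi(z,z')|\le B\,(1+|y-y'|/d)^{-2},\qquad|\alpha|\le4.
$$
Let $\mu',\mu''$ be restrictions of $\mu$ as in (2), and let $\omega'$ be the part of $\omega$ on one wall. Applying Lemma 3.3 in each variable and summing over windows, we get
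$$
\mathbf E|\mu'\otimes\mu''(\Phi)|\le CB\,\frac Nd\,(\log d)^2,\qquad\mathbf E|\mu'\otimes\omega'(\Phi)|\le CBN\log d.\tag{3.5}
$$

The next lemma estimates the second variation of $H$ under a vertical displacement $v$.

**Lemma 3.4.** *Let $v:S\to\mathbb C$ be a possibly random function with $\|v\|_5\le A$, where $A$ is a constant. Suppose that $v=v^0(y)$ for $x\le\delta d$ and $v=v^1(y)$ for $x\ge(1-\delta)d$. Then*
$$
-\frac12\,\mathbf E\sum_{i\ne j}G_{yy}(z_i-z_j)\,|v(z_i)-v(z_j)|^2\le\mathbf E\,\mathcal Q(v)+CNA^2\,\frac{(\log d)^2}{d^2},
$$
*where*
$$
\mathcal Q(v)=\pi N\sum_k|k|\Big(|v^0_k|^2+2\sigma e^{-|k|d}\operatorname{Re}\big(v^0_k\overline{v^1_k}\big)+\sigma^2|v^1_k|^2\Big).
$$

*Proof.* Each term of the sum is at most $CA^2/(d^2+|y_i-y_j|^2)$ in absolute value. By Lemma 3.3(1), the terms involving a particle with $\delta d\le x\le(1-\delta)d$ are absorbed in the error.

For two particles near the same wall, bound $-G_{yy}$ by $K(y_i-y_j)$ using (2.2). This is an equality for points on the wall. For two particles near opposite walls, keep the kernel as it is. In each case the resulting kernel satisfies the hypothesis of (3.5) with $B=CA^2/d^2$.

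We may therefore replace the particles by $\omega$. This leaves
$$
-\frac12\iint G_{yy}(z-z')\,|v(z)-v(z')|^2\,d\omega\,d\omega,
$$
which equals $\mathcal Q(v)$ by the Fourier expansion (2.1). ∎

## 4. The force across a cut

### 4.1. A formula for the pressure

For $a\ge0$, put
$$
\mathcal F_a=\iint G_x(z'-z+a)\,d\mu_{<c}(z)\,d\mu_{>c}(z').
$$
This is the force between the two sides of the cut after they are moved apart by $a$.

**Lemma 4.1.** *For almost every $c\in(0,d)$,*
$$
P_N(d)=\rho(c)+\frac\beta N\,\mathbf E\mathcal F_0.\tag{4.1}
$$
*Moreover, $P_N(d)\ge-C(\log d)^2/d^2$.*

*Proof.* Let $\eta$ be smooth, with $\eta(0)=0$ and $\eta(d)=1$. Change variables by $x\mapsto x+\varepsilon\eta(x)$ in $Z$, and differentiate at $\varepsilon=0$. We find
$$
NP_N(d)=\mathbf E\Big[\sum_j\eta'(x_j)+\frac\beta2\iint_{z\ne z'}\Lambda\,d\mu\,d\mu\Big],\qquad\Lambda=(\eta(x)-\eta(x'))\,G_x(z-z').
$$
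The right-hand side equals $\int_0^d\eta'(c)\,(N\rho(c)+\beta\mathbf E\mathcal F_0)\,dc$. Since $\eta$ is arbitrary, (4.1) follows.

Now take $\eta$ nondecreasing, with $\|\eta\|_4\le C$ and $\eta'$ supported in $[d/3,2d/3]$. Then $\Lambda\ge0$. Using a smooth cutoff, write $\Lambda=\Lambda_0+\Lambda_1$, where $\Lambda_0\ge0$ is supported in $|z-z'|\le d/10$ and $\Lambda_1$ vanishes for $|z-z'|\le d/20$.

The kernel $\Lambda_0$ vanishes when either point is on a wall, so its contribution is nonnegative. So is that of $\eta'$. The kernel $\Lambda_1$ satisfies the hypothesis of (3.5) with $B=C/d$. This proves the lower bound. ∎

### 4.2. Sliding one side of the cut

Fix $c\in[\delta d,(1-\delta)d]$ and write $f=f^c$. We write $X\prec Y$ if $\|X\|_{L^p}\le C_p(\log d)^CY$ for every $p<\infty$.

The charges beyond the cut create the potential $\varphi=-G*\mu_{>c}$. For $x<c$,
$$
\varphi(z)=\text{const}+\pi f_0x+\pi\sum_{k\ne0}\frac{f_k}{|k|}e^{|k|x+iky},\qquad f_k=\frac1N\int e^{-|k|x-iky}\,d\mu_{>c}.\tag{4.2}
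$$
In particular $\varphi_x(iy)=\pi f(y)$. The kernel $G_x$ and all derivatives of $G$ of order at least two are $O(y^{-2})$ for large $y$. So we can sum Lemma 3.3 over windows, and we obtain
$$
\sup_{S_J\cap\{x\le\delta d/2\}}|\partial^\alpha\varphi|\prec d^{-|\alpha|}\qquad\text{if }\partial^\alpha=\partial_x\text{ or }|\alpha|\ge2.\tag{4.3}
$$

For $t\in\mathbb R$, set
$$
F^t(z)=\varphi(z-it)-\varphi(z),\qquad D(t)=\beta\,\mathbf E\sum_{x_j<c}F^t(z_j).
$$
Thus $D(t)/\beta$ is the mean change in energy when the particles on the left of the cut slide by $-it$.

**Lemma 4.2.** *We have $D(t)\ge0$ for all $t$. For $|t|\le d^{1.02}$,*
$$
\frac{D(t)}N\ge\beta\pi\sum_{k\ne0}\frac{1-\cos kt}{|k|}\,\mathbf E|f_k|^2-C\,\frac{t^2}{d^{3.9}}.
$$

*Proof.* Write $F=F^t$. Let $v$ be a smooth real function that vanishes for $x\ge\delta d/2$ and satisfies $|v_y|\le1/2$. We allow $v$ to depend on the particles beyond the cut. Put $\tau(z)=z+iv(z)$.

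Keep the particles beyond the cut fixed, and move the others by $z\mapsto\tau(z)-it$. This is a bijective change of variables, so Jensen's inequality gives
$$
0\le\beta\,\mathbf E\sum_{x_j<c}F(\tau z_j)+\mathcal K,\tag{4.4}
$$
where
$$
\mathcal K=\mathbf E\Big[\beta H(\tau z_1,\dots,\tau z_n)-\beta H(z_1,\dots,z_n)-\sum_j\log\big(1+v_y(z_j)\big)\Big].
$$
The choice $v=0$ shows that $D(t)\ge0$.

*Choice of $v$.* We would like to displace the particles at the left wall by
$$
u^\circ(y)=-\int_{y-t}^yf(s)\,ds.
$$
This function is not uniformly small, so we truncate it. Let $E_J$ be the event that $\sup_J|f^{(m)}|\le d^{-m-0.99}$ for $0\le m\le5$. By (4.3), its complement has probability $O(d^{-q})$ for every $q$. Define $u$ in the same way as $u^\circ$, with $f$ replaced by $\sum_J\mathbf 1_{E_J}\vartheta_Jf$.

Take $v=\chi(x)u(y)$, where $\chi=1$ for $x\le\delta d/4$, $\chi=0$ for $x\ge\delta d/2$, and $\|\chi\|_5\le C$. Then
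$$
\|v\|_5\le CA,\qquad A:=|t|\,d^{-0.99}\le d^{0.03}.
$$
Below, $\mathcal R$ denotes any quantity bounded by $CN(A^2+A^3)(\log d)^Cd^{-2}$. In particular $|\mathcal R|\le CNt^2d^{-3.9}$.

*The cost $\mathcal K$.* The part of $\mathcal K$ that is linear in $v$ is
$$
\mathbf E\sum_j\big(\beta v(z_j)\,\partial_{y_j}H-v_y(z_j)\big).
$$
It vanishes, by integration by parts in $y_j$ with the particles beyond the cut held fixed. The rest of the logarithm contributes $\mathcal R$.

Since $|v(z_i)-v(z_j)|\le CA\min(1,|z_i-z_j|/d)$, the third-order Taylor remainder of $H$ is at most
$$
CA^3d^{-1}\sum_{i\ne j}\big(d^2+|y_i-y_j|^2\big)^{-1}.
$$
By Lemma 3.3(1), its mean is $\mathcal R$. Lemma 3.4, with $\delta/4$ in place of $\delta$, bounds the second-order term. Hence
$$
\mathcal K\le\frac{\beta\pi N}2\sum_k|k|\,\mathbf E|u_k|^2+\mathcal R.
$$

*The gain.* We have $F_y(z)=-\int_0^t\varphi_{yy}(z-is)\,ds$. By (4.3), on each set $S_J\cap\{x\le\delta d/2\}$ we have $\|F_y\|_2\prec|t|d^{-2}$ and $\sup|F_{yy}|\prec d^{-2}$. Taylor's formula and Lemma 3.3 give
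$$
\mathbf E\sum_{x_j<c}\big(F(\tau z_j)-F(z_j)\big)=\mathbf E\int_0^Nu(y)F_y(iy)\,dy+\mathcal R.
$$

At each point, $u-u^\circ$ and its derivative have $L^2$ norm $O(|t|d^{-10})$. So we may replace $u$ by $u^\circ$ in the last two displays. By (4.2),
$$
(u^\circ)'=f(\cdot-t)-f=\frac1\pi F_x(i\,\cdot).
$$
If $F_k$ denotes the Fourier coefficients of $F(iy)$, this says that $iku_k^\circ=|k|F_k/\pi$. Now (4.4) yields
$$
D(t)\ge\Big(\frac{\beta N}\pi-\frac{\beta N}{2\pi}\Big)\sum_k|k|\,\mathbf E|F_k|^2-|\mathcal R|.
$$
Since $|F_k|^2=2\pi^2(1-\cos kt)|f_k|^2/k^2$ for $k\neq0$, the lemma follows. ∎

*Proof of (2.4).* Let $a=d^{1.01}$ and
$$
m(t)=\frac1{\pi t^2}-\partial_a\frac{a}{\pi(a^2+t^2)}=\frac{a^2(a^2+3t^2)}{\pi t^2(a^2+t^2)^2}>0.
$$
Then
$$
\int_{\mathbb R}(1-\cos kt)\,m(t)\,dt=|k|\big(1-e^{-|k|a}\big),\qquad\int_{\mathbb R}t^2m(t)\,dt=2a.\tag{4.5}
$$

Put $g_k=N^{-1}\int e^{|k|x-iky}\,d\mu_{<c}$. Almost surely no particle lies on the cut. In that case the following series converge absolutely, for all $s\ge0$ and $t\in\mathbb R$:
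$$
\mathcal F_s=\pi N\sum_ke^{-|k|s}f_k\bar g_k,\qquad\sum_{x_j<c}F^t(z_j)=\pi N\sum_{k\ne0}\frac{e^{-ikt}-1}{|k|}\,f_k\bar g_k.
$$
Add the values at $t$ and $-t$, integrate against $m$, and take expectations. By (4.5),
$$
\beta\,\mathbf E\mathcal F_0=\beta\,\mathbf E\mathcal F_a-\int_{\mathbb R}D(t)\,m(t)\,dt.\tag{4.6}
$$
Fubini's theorem applies here. Indeed, for fixed $N$ and $d$,
$$
\int|G(z+it)+G(z-it)-2G(z)|\,m(t)\,dt=O(1+|z|^{-1}),
$$
and the density (1.1) is bounded.

We use the second part of Lemma 4.2 for $|t|\le d^{1.02}$, and $D(t)\ge0$ for larger $|t|$. By (4.5), the error term in that lemma contributes $O(a\,d^{-3.9})=o(d^{-2})$. Furthermore,
$$
\int_{|t|>d^{1.02}}\frac{1-\cos kt}{|k|}\,m(t)\,dt\le Cd^{-0.02},\qquad\sum_k\mathbf E|f_k|^2=\mathbf Ef^2\le\frac{C(\log d)^C}{d^2}.
$$
Consequently
$$
\frac1N\int_{\mathbb R}D(t)\,m(t)\,dt\ge\beta\pi\sum_k\big(1-e^{-|k|a}\big)\mathbf E|f_k|^2-o(d^{-2}).\tag{4.7}
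$$

It remains to evaluate $\mathcal F_a$. Consider the function
$$
e(y)=\sum_ke^{-|k|a}(f_k+g_k)e^{iky}.
$$
By (2.1),
$$
\pi e(y)=-U_x(-a+iy)+\int\big[G_x(a+iy-z')-G_x(a-iy+z')\big]\,d\mu_{<c}(z').
$$
Since $U$ is harmonic in $\{x<0\}$, Proposition 3.2 gives $U_x(-a+iy)\prec1/a$. The integrand, together with its first two derivatives scaled by $d$, is $O\big(d/(a^2+|y-y'|^2)\big)$. By Lemma 3.3 the integral is also $\prec1/a$. Since $f\prec1/d$,
$$
\frac{\mathbf E\mathcal F_a}N+\pi\sum_ke^{-|k|a}\,\mathbf E|f_k|^2=\pi\,\mathbf E\big[f(0)e(0)\big]=o(d^{-2}).\tag{4.8}
$$

Combining (4.1), (4.6), (4.7) and (4.8) proves (2.4) for almost every $c$. As $\rho(c)$ and $\mathbf E(f^c)^2$ are continuous in $c$, it holds for every $c$. ∎

### 4.3. Fluctuations of the field

*Proof of (2.5).* Let $|k|d$ lie in a fixed compact subset of $(0,\infty)$, and put $r=e^{-|k|d}$. Choose a real function $b$ with $\|b\|_5\le C$ such that $b=-r$ for $x\le\delta d$ and $b=1/\sigma$ for $x\ge(1-\delta)d$. Define
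$$
v=b(x)e^{iky},\qquad V=\sum_jv(z_j)\,\partial_{y_j},\qquad Y=\sum_jv_y(z_j)-\beta VH.
$$
For fixed $N$ and $d$, both $Y$ and $V\overline Y$ are bounded, because $v$ is smooth.

The field $V$ is tangent to the walls, so integration by parts gives the Ward identity
$$
\mathbf E[YX]=-\mathbf E[VX]
$$
for $X=f_k$ and for $X=\overline Y$. For $X=f_k$, formula (4.2) and Lemma 3.3 give
$$
\mathbf E[Yf_k]=\frac{ik}N\,\mathbf E\sum_{x_j>c}b(x_j)e^{-|k|x_j}=ik\,(r+o(1)).
$$
For $X=\overline Y$, one more integration by parts gives
$$
\mathbf E|Y|^2=\mathbf E\sum_j|v_y(z_j)|^2-\frac\beta2\,\mathbf E\sum_{i\ne j}G_{yy}(z_i-z_j)\,|v(z_i)-v(z_j)|^2.
$$
The first sum is $O(Nd^{-2})$, and $\mathcal Q(v)=\pi N|k|(1-r^2)$. By Lemma 3.4,
$$
\mathbf E|Y|^2\le\beta\pi N|k|\,\big(1-r^2+o(1)\big).
$$
The Cauchy–Schwarz inequality now yields
$$
\beta\pi\,\mathbf E|f_k|^2\ge\frac{1-o(1)}N\cdot\frac{|k|}{e^{2|k|d}-1}.
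$$
We have $\operatorname{Var}f\ge\sum_{k\ne0}\mathbf E|f_k|^2$. Sum over the chosen range of $k$, and then let this range exhaust $(0,\infty)$. Since $N\ge d^2$, the Riemann sums converge, and
$$
\frac1\pi\int_0^\infty\frac{s\,ds}{e^{2s}-1}=\frac\pi{24}.
$$
This proves (2.5). ∎

## 5. The sign of the pressure

The lower bound in Theorem 2.1 was proved in Lemma 4.1. All the upper bounds follow from the next statement.

**Proposition 5.1.** *Let $\beta_\ell\to\beta>0$ and $\gamma>0$. If $\Pi(\beta_\ell)>\gamma-\pi/24$ for all $\ell$, then $\gamma\le\pi/\beta$ and $\beta<4$.*

*Proof.* For each $\ell$, choose $d=d_\ell\ge\ell$ and $N\ge d^2$ such that $d^2P_N(d)\ge\gamma-\pi/24$ at coupling $\beta_\ell$. Take $d$ so large that the errors in Theorem 2.3, for this coupling and $\delta=1/\ell$, are at most $1/(\ell d^2)$. For $0<\xi<1$, set
$$
\rho_\ell(\xi)=d^2\rho(\xi d),\qquad p_\ell(\xi)=d\,\mathbf Ef^{\xi d}.
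$$

*Step 1: a Riccati inequality.* By (2.3), $p_\ell'=-\rho_\ell$. Theorem 2.3 gives
$$
-p_\ell'\ge\gamma-\frac2\ell+\beta_\ell\pi\,p_\ell^2\qquad\text{on }[1/\ell,\,1-1/\ell].\tag{5.1}
$$
Separating variables and letting $\ell\to\infty$, we find
$$
1\le\int_{\mathbb R}\frac{dp}{\gamma+\beta\pi p^2}=\sqrt{\frac\pi{\beta\gamma}}.
$$
Thus $\gamma\le\pi/\beta$.

For large $\ell$, (5.1) implies $-p_\ell'\ge\beta_\ell\pi p_\ell^2$. Hence
$$
\limsup_{\ell\to\infty}|p_\ell(\xi)|\le\frac1{\beta\pi\min(\xi,1-\xi)}.
$$
The functions $\rho_\ell$ are therefore locally bounded in $L^1(0,1)$. They are nonnegative, and convex by Lemma 3.1. So a subsequence converges locally uniformly to a continuous function $R$, which satisfies
$$
R\ge\gamma,\qquad\int_\xi^{1/2}R(s)\,ds\le\frac C\xi\quad(0<\xi<1/2).\tag{5.2}
$$

*Step 2: the image force.* Fix $\xi<1/4$. Then $f^{\xi d}=f^{d/2}+w$, where
$$
w(y)=\frac1\pi\sum_{\xi d<x_j<d/2}G_x(z_j-iy).
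$$
Apply (2.4) at $c=\xi d$ and at $c=d/2$, and use the triangle inequality in $L^2$. This gives
$$
\limsup_{\ell\to\infty}\big(\beta_\ell\pi d^2\,\mathbf Ew^2\big)^{1/2}\le\sqrt{R(\xi)}+C_0,\tag{5.3}
$$
where $C_0$ does not depend on $\xi$.

By translation invariance and (2.1),
$$
\pi\,\mathbf Ew^2=\frac1N\,\mathbf E\sum_{i,j}G_x(z_i+\bar z_j)\ge\frac1N\,\mathbf E\sum_{i,j}\frac{x_i+x_j}{(x_i+x_j)^2+|y_i-y_j|^2},
$$
where both indices run over the particles in $\xi d<x<d/2$. All terms on the right are positive. The diagonal terms contribute
$$
\frac1{2d^2}\int_\xi^{1/2}\frac{\rho_\ell(s)}s\,ds.
$$

Among the other terms, keep only the pairs in the slab $\xi d<x<2\xi d$ whose vertical distance is at most $L=2d/q$, where $q=\int_\xi^{2\xi}\rho_\ell$. The number $\nu$ of particles in a piece of this slab of height $L$ has mean $2$, so $\mathbf E\,\nu(\nu-1)\ge2$. The expected number of retained ordered pairs per unit length is therefore at least $2/L$. Each of them contributes at least $2\xi d/(16\xi^2d^2+L^2)$.

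Suppose now that $\beta\ge4$. Put
$$
B(\xi)=2\int_\xi^{1/2}\frac{R(s)}s\,ds,\qquad\theta(\xi)=\xi\int_\xi^{2\xi}R(s)\,ds.
$$
Inserting both contributions in (5.3), we obtain
$$
\sqrt{R(\xi)}+C_0\ge\Big(B(\xi)+\frac1{\xi^2}\cdot\frac{2\theta(\xi)^3}{4\theta(\xi)^2+1}\Big)^{1/2}.\tag{5.4}
$$

*Step 3: a contradiction.* By (5.2), $B(\xi)\to\infty$ as $\xi\to0$. A dyadic decomposition in (5.2) also gives
$$
B(\xi)\le C\xi^{-2}.\tag{5.5}
$$
We have $-\xi B'=2R$. For small $\xi$, (5.4) therefore implies
$$
-\xi\big(\sqrt B\big)'=\frac R{\sqrt B}\ge\sqrt B-2C_0.
$$
So $\xi(\sqrt B-2C_0)$ is positive for small $\xi$, and it does not decrease as $\xi\downarrow0$. It follows that $\xi^2B$ is bounded below by a positive constant near $0$. By (5.4) the same is true of $\xi^2R$, and hence of $\theta$.

Using (5.4) and (5.5) once more, we find $\varepsilon>0$ such that
$$
R\ge B+\varepsilon\xi^{-2}-C\xi^{-1}
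$$
for small $\xi$. Then
$$
-\xi\,(\xi^2B)'=2\xi^2(R-B)\ge\varepsilon
$$
for all sufficiently small $\xi$. This forces $\xi^2B\to\infty$ as $\xi\to0$, contradicting (5.5). Hence $\beta<4$. ∎

*Proof of Theorems 2.1 and 2.2.* Apply Proposition 5.1 to the constant sequence $\beta_\ell=\beta$. This gives $\Pi(\beta)\le\pi/\beta-\pi/24$ for all $\beta>0$, and $\Pi(\beta)\le-\pi/24$ for $\beta\ge4$.

Applying it to sequences $\beta_\ell\uparrow4$ gives $\limsup_{\beta\uparrow4}\Pi(\beta)\le-\pi/24$. In particular, there is $\beta_0<4$ such that $\Pi(\beta)<0$ for all $\beta>\beta_0$. ∎

## References

[A] Y. Ameur, *Repulsion in low temperature β-ensembles*, Comm. Math. Phys. 359 (2018); arXiv:1701.04796.

[AR] Y. Ameur and J. L. Romero, *The planar low temperature Coulomb gas: separation and equidistribution*, Rev. Mat. Iberoam. 39 (2023).

[AS] S. Armstrong and S. Serfaty, *Local laws and rigidity for Coulomb gases at any temperature*, Ann. Probab. 49 (2021).

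[BBNY] R. Bauerschmidt, P. Bourgade, M. Nikula and H.-T. Yau, *Local density for two-dimensional one-component plasma*, Comm. Math. Phys. 356 (2017).

[BM] P. R. Buenzli and Ph. A. Martin, *Microscopic origin of universality in Casimir forces*, J. Stat. Phys. 119 (2005).

[FJT] P. J. Forrester, B. Jancovici and G. Téllez, *Universality in some classical Coulomb systems of restricted dimension*, J. Stat. Phys. 84 (1996).

[GJWL] L. Guldbrand, B. Jönsson, H. Wennerström and P. Linse, *Electrical double layer forces. A Monte Carlo study*, J. Chem. Phys. 80 (1984).

[J] K. Johansson, *On fluctuations of eigenvalues of random Hermitian matrices*, Duke Math. J. 91 (1998).

[JT] B. Jancovici and G. Téllez, *Coulomb systems seen as critical systems: ideal conductor boundaries*, J. Stat. Phys. 82 (1996).

[L] T. Leblé, *Local microscopic behavior for 2D Coulomb gases*, Probab. Theory Related Fields 169 (2017).

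[LS] T. Leblé and S. Serfaty, *Fluctuations of two dimensional Coulomb gases*, Geom. Funct. Anal. 28 (2018).

[LT] E. H. Lieb and W. E. Thirring, *Universal nature of van der Waals forces for Coulomb systems*, Phys. Rev. A 34 (1986).

[M] N. D. Mermin, *Crystalline order in two dimensions*, Phys. Rev. 176 (1968).

[N] J. C. Neu, *Wall-mediated forces between like-charged bodies in an electrolyte*, Phys. Rev. Lett. 82 (1999).

[S] L. Šamaj, *Attraction of like-charged walls with counterions only: exact results for the 2D cylinder geometry*, J. Stat. Phys. 181 (2020); arXiv:2011.11367.

[Sh] B. I. Shklovskii, *Screening of a macroion by multivalent ions: correlation-induced inversion of charge*, Phys. Rev. E 60 (1999).

[ST1] L. Šamaj and E. Trizac, *Counter-ions at charged walls: two-dimensional systems*, Eur. Phys. J. E 34 (2011); arXiv:1012.4983.

[ST2] L. Šamaj and E. Trizac, *Counter-ions between or at asymmetrically charged walls: 2D free-fermion point*, J. Stat. Phys. 156 (2014); arXiv:1406.6621.

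[TS] E. Trizac and L. Šamaj, *Like-charge colloidal attraction: a simple argument*, arXiv:1210.5843.
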